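# Dilepton Masses Distinguish Dirac from Majorana Sterile Neutrinos at the LHC for Any Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the decays $W^\pm\to e^\pm e^\pm\mu^\mp\nu$ and $\mu^\pm\mu^\pm e^\mp\nu$ through a sterile neutrino of mass $m<M_W$. We derive the joint distribution of the three dilepton masses in closed form and use it to separate the Dirac and Majorana cases for any mixing, without the missing momentum. For $m\ll M_W$ the Dirac distribution has a mirror symmetry that survives arbitrary cuts on lepton transverse momenta and rapidities. A Majorana neutrino breaks it even when $|U_{Ne}|=|U_{N\mu}|$. In this limit, with 10 GeV lepton thresholds and neutrino transverse momenta up to 60 GeV, 54 selected signal events give an expected $3\sigma$ exclusion of the Dirac case. Before cuts, we show that for every $m<M_W$ one combination of the masses needs fewer than half as many events as the known forward-backward asymmetry. Using two combinations, the gain is a factor of 4 at $m=20$ GeV and 3 at 50 GeV. All results are analytic.

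## I. Introduction

Heavy sterile neutrinos are a common ingredient in explanations of the light neutrino masses [1]. If one is found, its Dirac or Majorana character will have to be established. Same-sign dileptons with jets answer this question directly [2]. For masses below $M_W$, however, the jets are soft, and trilepton final states become attractive [3]. These contain an undetected light neutrino, so their lepton number cannot be read off.

Several ways around this difficulty are known. Dib and Kim [4] used the energy spectrum of the opposite-charge lepton. Dib, Kim, Wang and Zhang [5] compared the $ee\mu$ and $\mu\mu e$ rates, in terms of

$$
r=\frac{|U_{Ne}|^2}{|U_{N\mu}|^2},\qquad s=2\times10^6\,\frac{|U_{Ne}U_{N\mu}|^2}{|U_{Ne}|^2+|U_{N\mu}|^2}.
$$

They reached $3\sigma$ with $3000~{\rm fb}^{-1}$ for $s\gtrsim5$, provided $r$ or $1/r$ is below about 0.7. Their test has no power at $r=1$.

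Two later methods cover $r=1$. Dib, Kim and Wang [6] trained a classifier on observables built from the missing momentum. At $m=20$ GeV they need $s\ge3.10$, about 370 signal events, for $3\sigma$. Arbeláez, Dib, Schmidt and Vasquez [7] proposed a forward-backward asymmetry, which requires the rest frame of the heavy neutrino. More generally, Refs. [8, 9] showed that Dirac and Majorana decays differ in their anisotropy, and Ref. [10] studied the associated spin correlations at the LHC.

In this work we use only the invariant masses of the charged lepton pairs. We find a symmetry of the Dirac distribution which, to our knowledge, has not been noticed. For a light sterile neutrino it gives a counting test, as in Ref. [5], that works for every $r$ and needs no model of $W$ production or of the lepton acceptance. We also obtain mass observables that outperform the asymmetry of Ref. [7] at every $m<M_W$.

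Section II derives the mass distributions. Section III treats the collider selection and the symmetry. Section IV gives the required numbers of events and compares them with earlier work, and Section V concludes. The integrals are collected in two appendices.

## II. Dilepton Masses in $W$ Decay via Sterile Neutrino $N$

We take $W^+\to\ell_1^+N$ followed by $N\to\ell^+\ell'^-\nu$, and label the final momenta $p_1,p_+,p_-,p_\nu$. The $W^-$ decay follows by CP. We work at tree level, with a single narrow $N$ of momentum $k$, a narrow parent $W$, and massless final leptons. We write $M=M_W$, $\rho=m^2/M^2$ and $m_{ij}^2=2p_i\cdot p_j$.

A Dirac neutrino has only the lepton number conserving (LNC) decay. A Majorana neutrino also has the lepton number violating (LNV) one. After a Fierz transformation, the numerators of the two amplitudes are $\langle\nu\,{-}\rangle[+|k\,\epsilon|1]$ and $m\,[+\,\nu]\langle-|\epsilon|1]$, where $\epsilon$ is the $W$ polarization. Define the future-directed vector $\chi$ by $2p\cdot\chi=\overline{|\langle p|\epsilon|1]|^2}$ for null $p$, the bar being the average over the $W$ spin state. Up to mixing factors and a common constant,

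$$
|\mathcal M_C|^2=\frac{m_{-\nu}^2\left[2(k\cdot p_+)(k\cdot\chi)-m^2\,p_+\cdot\chi\right]}{(M^2-m_{+\nu}^2)^2},\qquad
|\mathcal M_V|^2=\frac{m^2\,m_{+\nu}^2\;p_-\cdot\chi}{(M^2-m_{-\nu}^2)^2}. \tag{1}
$$

Here $C$ stands for LNC and $V$ for LNV. For an unpolarized $W$, $\chi\propto p_1+(1-\rho)(p_1+k)$, and the numerators agree with Eqs. (1) and (2) of Ref. [6].

The LNV term enters with relative weight $r$ in $ee\mu$ and $1/r$ in $\mu\mu e$ [5]. In the sum of the channels, which we use throughout, its weight is

$$
\kappa=0\quad\text{(Dirac)},\qquad \kappa=\tfrac12(r+1/r)\ge1\quad\text{(Majorana)}. \tag{2}
$$

In the $N$ rest frame, measure the polar angles $\theta_i$ from the direction of $\mathbf p_1$. For $i=+,-,\nu$ define

$$
u_i=\frac{E_i(1-\cos\theta_i)}{m}=\frac{m_{1i}^2}{M^2-m^2},\qquad
v_i=\frac{E_i(1+\cos\theta_i)}{m},\qquad w_i=1-u_i-v_i. \tag{3}
$$

Each set sums to one, and $m^2w_i$ is the squared mass of the other two decay products of $N$. The visible variables are therefore $u_+$, $u_-$ and $z\equiv w_\nu=m_{+-}^2/m^2$. We also write $Y=u_++u_-=1-u_\nu$.

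Averaging over rotations of the $N$ decay products about $\mathbf p_1$ removes the transverse part of $\chi$. Equation (1) becomes

$$
|\mathcal M_C|^2\propto\frac{w_+\left[(1-h)v_++hu_+\right]}{(1-\rho w_-)^2},\qquad
|\mathcal M_V|^2\propto\frac{w_-\left[(1-h)u_-+hv_-\right]}{(1-\rho w_+)^2}, \tag{4}
$$

where $h$ is the probability that $N$ is right-handed in the $W$ frame. Without cuts the $W$ polarization cannot affect Lorentz invariants, and the unpolarized $\chi$ gives $h=\rho/(2+\rho)$.

To integrate out the light neutrino we use the spinor description of massless phase space [11]. Write the spinor of $p_i$ as $\sqrt m\,(\beta_i,\alpha_i)$, so that $u_i=|\alpha_i|^2$ and $v_i=|\beta_i|^2$. Momentum conservation makes $\alpha$ and $\beta$ orthonormal vectors in $\mathbb C^3$, and phase space is the $U(3)$-invariant measure on such pairs. Completing them to a unitary matrix with a third column $\gamma$ gives $w_i=|\gamma_i|^2$.

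It follows that $(u_+,u_-,u_\nu)$ is uniform on the simplex. Choose the $\alpha_i$ real and positive. An orthonormal basis of the plane orthogonal to $\alpha$ is

$$
e_1=\frac{(\sqrt{u_+u_\nu},\ \sqrt{u_-u_\nu},\ -Y)}{\sqrt Y},\qquad e_2=\frac{(\sqrt{u_-},\ -\sqrt{u_+},\ 0)}{\sqrt Y}.
$$

Up to a phase, $\gamma=\sqrt\zeta\,e^{i\phi}e_1+\sqrt{1-\zeta}\,e_2$, with $\zeta$ uniform on $[0,1]$ and $\phi$ uniform. Hence

$$
z=Y\zeta,\qquad w_\pm=a_\pm\pm b\cos\phi, \tag{5}
$$

$$
a_\pm=\frac{\zeta u_\pm u_\nu+(1-\zeta)u_\mp}{Y},\qquad b=\frac{2\sqrt{\zeta(1-\zeta)u_+u_-u_\nu}}{Y}.
$$

The $v_i$ are obtained from the $w_i$ by $\zeta\to1-\zeta$, $\phi\to\phi+\pi$.

Only $\phi$ is invisible. Averaging Eq. (4) over it gives

$$
d\Gamma\propto(F_C+\kappa F_V)\,du_+\,du_-\,d\zeta, \tag{6}
$$

$$
F_C=\Phi\big(a_+,a_-;\,(1-h)(1-u_+)+hu_+,\,1-h\big),
$$

$$
F_V=\Phi\big(a_-,a_+;\,(1-h)u_-+h(1-u_-),\,h\big),
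$$

where

$$
\Phi(a,a';y_0,y_1)=a(y_0-y_1a)\,g_0+b(y_0-2y_1a)\,g_1-y_1b^2g_2 .
$$

Here $g_j$ is the average of $\cos^j\!\phi/(d+\rho b\cos\phi)^2$ with $d=1-\rho a'$:

$$
g_0=\frac{d}{(d^2-\rho^2b^2)^{3/2}},\qquad g_1=-\frac{\rho b}{d}\,g_0,\qquad \rho^2b^2g_2=1-d^2g_0-2d\rho b\,g_1 .
$$

Equation (6) holds for all $m<M$ and includes the virtual $W$ propagator. If the prompt lepton is not identified, the density in the squared masses is $(F_C+\kappa F_V)/Y$, summed over the allowed assignments of the two same-sign leptons.

## III. Collider Selection

Lepton cuts reject most signal events, and they act differently on the two decay modes [5, 10]. We now show that for $m\ll M$ they cannot imitate a Majorana signal. This limit is relevant to displaced-vertex searches [12].

As $m/M\to0$, the propagator factors in Eq. (4) tend to one. Also $h\to0$, because the right-handed production amplitude carries a factor $m/M$. The decay products become collinear in the laboratory, with $p_i\to u_ik$. The prompt lepton is then the one recoiling against the collimated pair, and $k=p_+/u_+$ is visible.

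Consequently, any cut or efficiency that depends on the individual lepton transverse momenta and rapidities is a function of $p_1$, $k$ and $u_\pm$. The same is true of cuts on the missing momentum and the decay length. None of them depends on $\zeta$.

The two weights in Eq. (4) reduce to

$$
|\mathcal M_C|^2\propto|\beta_+|^2|\gamma_+|^2,\qquad |\mathcal M_V|^2\propto|\alpha_-|^2|\gamma_-|^2 . \tag{7}
$$

Now exchange the columns $\beta$ and $\gamma$. This preserves the phase space measure, the $u_i$, and the LNC weight, while it sends $\zeta\to1-\zeta$. It does not preserve the LNV weight. Explicitly, Eq. (5) gives

$$
F_C=\frac{(u_-^2+u_+^2u_\nu^2)\,\zeta(1-\zeta)+u_+u_-u_\nu(1-2\zeta)^2}{Y^2},\qquad
F_V=\frac{u_-\left[\zeta u_-u_\nu+(1-\zeta)u_+\right]}{Y}. \tag{8}
$$

The mirror transformation reverses the sign of the observable

$$
D=Y(1-2\zeta)=\frac{m_{1+}^2+m_{1-}^2}{M^2-m^2}-\frac{2m_{+-}^2}{m^2}. \tag{9}
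$$

This is our central result: **for a Dirac neutrino with $m/M\to0$, the distribution of $D$ is symmetric about zero, for any mixing, any $W$ production spectrum, and any of the cuts above.** The number of events with $D>0$ is binomial with probability $1/2$. A cut on $m_{+-}$ or on the opening angle of the pair does depend on $\zeta$. It preserves the symmetry if its mirror image is applied as well.

To quantify the Majorana effect, we integrate Eq. (8) over $\zeta$, using $u_-+u_+u_\nu=Y(1-u_+)$:

$$
\begin{aligned}
6\!\int\! F_C\,d\zeta&=(1-u_+)^2, &\quad 6\!\int\! D^2F_C\,d\zeta&=\tfrac15\left[Y^2(1-u_+)^2+4u_+u_-u_\nu\right],\\
6\!\int\! F_V\,d\zeta&=3u_-(1-u_-), &\quad 6\!\int\! D\,F_V\,d\zeta&=u_-(u_+-u_-u_\nu).
\end{aligned} \tag{10}
$$

For the event counts we assume a common threshold $p_T>p_0$ on the two leptons from $N$, with flat, flavor-blind efficiency above it and no cut that depends on $\zeta$. The cuts on $p_1$ and $k$ remain arbitrary. The accepted region is $u_\pm>c$, where $c=p_0/k_T<1/2$ is known for each event. We set

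$$
t=\frac{1-2c}{c}=\frac{k_T}{p_0}-2 .
$$

For $p_0=10$ GeV, as in Refs. [5, 6], and a $W$ without transverse momentum, $k_T\le M/2$, which is essentially $t\le2$.

The integral of $\operatorname{sgn}(D)F_V$ over $\zeta$ equals $3/(2Y)$ times that of $DF_V$. For $t\le2$ both are positive, since $u_+\ge1/4$ and $u_-u_\nu\le9/64$. Appendix A shows that the Majorana mean of $D$ is then at least $0.136$. As $Y\le1$, the mean of $\operatorname{sgn}D$ is at least $0.204$. Table I summarizes the resulting counting test.

| Fraction of events with | Dirac | Majorana, any $r$ |
|---|---|---|
| $D>0$ | 50% | above 60% |
| $D<0$ | 50% | below 40% |

*Table I. Expected event fractions for $m/M\to0$. The Majorana entries assume $k_T\le4p_0$.*

## IV. Statistical Analysis

We take Dirac as the null hypothesis and condition on the number $n$ of events, since the overall mixing is unknown. Let an observable have Dirac standard deviation $\sigma$, and let its mean shift by $\delta$ in the Majorana case. In the usual large-sample approximation, the expected significance is

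$$
Z=\sqrt{nJ},\qquad J=\delta^2/\sigma^2 . \tag{11}
$$

Every shift is proportional to the LNV fraction of the sample, which increases with $\kappa$. By Eq. (2), numbers obtained at $r=1$ are therefore sufficient for all $r$. We neglect backgrounds and resolution, except in the last part of this section.

We begin with the selected events of Section III. Besides $D$ we use the rescaled same-sign dilepton mass $\xi_1=(u_+-c)/(1-2c)$. The mirror symmetry makes these two variables uncorrelated in the Dirac case. Following the method of optimal observables [13], we give each event the score

$$
\psi=\frac{\delta_D}{\sigma_D^2}\,D+\frac{\delta_\xi}{\sigma_\xi^2}\left(\xi_1-\langle\xi_1\rangle_C\right), \tag{12}
$$

with the coefficients evaluated at $\kappa=1$ and at that event's value of $t$.

At fixed $t$, the Dirac mean of $\psi$ is zero and its variance is $J(t)=\delta_D^2/\sigma_D^2+\delta_\xi^2/\sigma_\xi^2$. Its Majorana mean is at least $J(t)$. The summed score thus has $Z^2\ge\sum_iJ(t_i)$. In Appendix A we compute $J(t)$ and prove that

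$$
J(t)>\frac16\quad\text{for }0\le t\le4,\qquad J(t)\ge\frac{93}{800}\quad\text{for all }t\ge0. \tag{13}
$$

These bounds hold for each event, so the $W$ production spectrum drops out. For $k_T\le6p_0$, **54 selected events give $3\sigma$ and 150 give $5\sigma$, for every mixing.** With no restriction on $k_T/p_0$, 78 and 216 events suffice.

We next allow any $m<M$ and impose no cuts, which is the setting of the asymmetry in Ref. [7]. Consider

$$
X=v_\nu-u_\nu=\frac{2(m_{1+}^2+m_{1-}^2)}{M^2-m^2}-\frac{m_{+-}^2}{m^2}-1 . \tag{14}
$$

This is the scaled momentum of the light neutrino along $\mathbf p_1$ in the $N$ frame, expressed through visible masses. Its mean vanishes for a Majorana neutrino at $r=1$, an instance of the charge-blind isotropy found in Ref. [9].

With $P=(2-\rho)/(2+\rho)$, Appendix B gives

$$
J_X=\frac{P^2K^2}{3\mu-P^2K^2},\qquad J_{FB}=\frac{P^2(1-A)^2}{16-4P^2A^2}, \tag{15}
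$$

where $K$, $\mu$ and $A$ are functions of $\rho$, and $A$ is the analyzing power of Ref. [7]. There we also prove that

$$
J_X>2J_{FB}\qquad\text{for every }m<M. \tag{16}
$$

The ratio $J_X/J_{FB}$ does not depend on $r$. Both observables require the prompt lepton to be identified, but $X$ does not require the light neutrino to be reconstructed.

The same-sign dilepton mass, through $u_+$, requires neither. This matters for $m$ between 50 and 70 GeV, where the prompt lepton is hard to identify [7]. Table II lists the required numbers of events. The best linear combination of $X$ and $u_+$ gains a factor of 4.0 over the asymmetry at 20 GeV, and 3.0 at 50 GeV.

| Observable | $m\to0$ | 20 GeV | 50 GeV |
|---|---|---|---|
| Asymmetry of Ref. [7] | 315 | 350 | 590 |
| $u_+$ | 96 | 115 | 348 |
| $X$ | 151 | 163 | 234 |
| $X$ and $u_+$ | 76 | 88 | 196 |

*Table II. Signal events needed for an expected $3\sigma$ exclusion of the Dirac case at $r=1$, before cuts, rounded up.*

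Finally, we turn to the simulation of Ref. [6]. Its significance is defined differently from Eq. (11) and uses only the events that pass the classifier. For a fair comparison we re-evaluate its published yields, using also the events that fail.

At $m=20$ GeV and $s=r=1$, the Majorana sample of Ref. [6] has 120.4 signal events, and the matched Dirac sample has 118.3. Each has 7.3 background events in addition. The final cut is passed by 46.1 and 34.1 events, respectively. If a fraction $g\in[0,1]$ of the background passes, the signal pass fractions are

$$
\varepsilon_M=\frac{46.1-7.3g}{120.4},\qquad \varepsilon_D=\frac{34.1-7.3g}{118.3}.
$$

For every $g$ we have $\varepsilon_M-\varepsilon_D\ge0.0946$ and $0.226\le\varepsilon_D\le0.2883$. Give a passing event the score $1-\varepsilon_D$ and a failing event the score $-\varepsilon_D$, and subtract the background mean. For $S=120.4\,s$ signal events, the Dirac variance of the total is at most $0.2052\,S+4.4$. Hence

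$$
Z\ge\frac{0.0946\,S}{\sqrt{0.2052\,S+4.4}} . \tag{17}
$$

This gives $3\sigma$ at $s=1.9$ and $5\sigma$ at $s=5.0$, in place of the published 3.10 and 7.93. The improved detector-level benchmark is thus about 230 signal events for $3\sigma$. It involves no new observable.

The 54 events obtained from Eq. (13) are well below this benchmark, but they apply to lighter neutrinos and an ideal detector. They should not be used at 20 GeV. For $t\le2$, our limit gives an LNV-to-LNC acceptance ratio of at least 1.94, whereas the simulation of Ref. [5] gives 1.47 at that mass. Finite-mass or detector effects are therefore substantial there.

## V. Conclusions

The three dilepton masses in $W\to\ell\ell\ell'\nu$ distinguish a Dirac from a Majorana sterile neutrino for all mixings, including the equal mixings at which flavor counting fails. Their distribution is given by Eq. (6) for every $m<M_W$.

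For $m\ll M_W$, a Dirac neutrino populates the two signs of $D$ equally, whatever the lepton thresholds and the $W$ production spectrum. Combining $D$ with the same-sign dilepton mass, 54 selected events give an expected $3\sigma$ exclusion when $k_T\le6p_0$. At any mass below $M_W$, before cuts, the visible masses need fewer than half the events required by the forward-backward asymmetry.

We have not simulated the new observables. Their reach in $s$ at 20 and 50 GeV, with isolation, backgrounds and resolution included, remains to be determined. Our only detector-level statement is Eq. (17), which rests on the yields of Ref. [6].

## Appendix A: Averages with Lepton Thresholds

Write $u_+=c(1+t\xi_1)$, $u_-=c(1+t\xi_2)$ and $u_\nu=ct\xi_3$, with $c=1/(2+t)$. The accepted region is the simplex $\xi_1+\xi_2+\xi_3=1$, on which the uniform average is

$$
{\rm E}[\xi_1^i\xi_2^j\xi_3^l]=\frac{2\,i!\,j!\,l!}{(i+j+l+2)!}.
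$$

Define

$$
\begin{aligned}
Q_1&=6+8t+3t^2, & Q_2&=12+13t+3t^2,\\
Q_3&=120+120t+40t^2+3t^3, & Q_4&=360+960t+765t^2+234t^3+25t^4,\\
Q_5&=40+62t+28t^2+3t^3, & Q_6&=50+120t+105t^2+40t^3+6t^4 .
\end{aligned}
$$

With $f_C=(1-u_+)^2$ and $f_V=3u_-(1-u_-)$, the averages needed in Eq. (10) are

$$
\begin{aligned}
{\rm E}[f_C]&=c^2Q_1/6, & {\rm E}[f_C+f_V]&=c^2Q_2/3,\\
{\rm E}[u_-(u_+-u_-u_\nu)]&=c^3Q_3/60, & {\rm E}[Y^2f_C+4u_+u_-u_\nu]&=c^4Q_4/90,\\
{\rm E}[\xi_1f_C]&=c^2(10+10t+3t^2)/30, & {\rm E}[\xi_1^2f_C]&=c^2(5+4t+t^2)/30,\\
{\rm E}[\xi_1f_V]&=c^2(20+20t+3t^2)/20 .
\end{aligned}
$$

They give $\langle\xi_1\rangle_C=(10+10t+3t^2)/(5Q_1)$ and, at $\kappa=1$,

$$
\delta_D=\frac{cQ_3}{20Q_2},\qquad \sigma_D^2=\frac{c^2Q_4}{75Q_1},\qquad
\delta_\xi=\frac{3tQ_5}{20Q_1Q_2},\qquad \sigma_\xi^2=\frac{Q_6}{25Q_1^2}. \tag{A1}
$$

The bound $\delta_D\ge0.136$ for $t\le2$, used in Section III, follows from

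$$
Q_3-2.72\,(2+t)Q_2=(2-t)(27.36+22t+5.16t^2).
$$

From Eq. (A1),

$$
J(t)=\frac3{16}\,\frac{Q_1Q_3^2Q_6+3t^2Q_4Q_5^2}{Q_2^2Q_4Q_6}=\frac3{16}\,\frac{\sum_jG_jt^j}{\sum_jH_jt^j}, \tag{A2}
$$

with the coefficients in Table III.

| $j$ | $G_j$ | $H_j$ | $3G_j/(16H_j)$ |
|---|---|---|---|
| 0 | 4,320,000 | 2,592,000 | 0.3125 |
| 1 | 24,768,000 | 18,748,800 | 0.2477 |
| 2 | 66,240,000 | 60,332,400 | 0.2059 |
| 3 | 110,788,800 | 114,546,000 | 0.1813 |
| 4 | 129,676,320 | 143,232,210 | 0.1698 |
| 5 | 110,968,480 | 124,518,000 | 0.1671 |
| 6 | 69,874,440 | 77,314,625 | 0.1695 |
| 7 | 31,916,328 | 34,609,776 | 0.1729 |
| 8 | 10,292,444 | 11,104,698 | 0.1738 |
| 9 | 2,250,912 | 2,494,384 | 0.1692 |
| 10 | 313,410 | 372,837 | 0.1576 |
| 11 | 24,750 | 33,336 | 0.1392 |
| 12 | 837 | 1,350 | 0.11625 |

*Table III. Coefficients in Eq. (A2).*

Since all $H_j$ are positive, $J(t)$ is at least the smallest entry in the last column, which is $93/800$. The entries exceed $1/6$ precisely for $j\le9$. By Descartes' rule of signs, $J(t)-1/6$ has exactly one positive zero and is positive before it. Direct substitution gives $J(4)=0.1677>1/6$. This proves Eq. (13).

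## Appendix B: Averages at Finite Mass

Let $\mathbf x_i=2\mathbf p_i/m$ in the $N$ frame, $x_i=|\mathbf x_i|$, and let $\mathbf e$ be the direction of $\mathbf p_1$. Then $u_i=(x_i-\mathbf x_i\cdot\mathbf e)/2$ and $X=\mathbf x_\nu\cdot\mathbf e$.

Call the positive decay lepton the analyzer in the LNC case, and the negative one the analyzer in the LNV case. Let $x$ and $\mathbf n$ be its scaled energy and direction, and let $x'$ and $\mathbf x'$ refer to the other charged decay lepton. Equation (4) becomes

$$
\frac{x(1-x)}{(1-\rho+\rho x')^2}\,\left(1\pm P\,\mathbf n\cdot\mathbf e\right),\qquad z=x+x'-1\ge0,
$$

with the upper sign for LNC. Phase space is flat in $x$ and $x'$, and isotropic in $\mathbf e$. Averaging over $\mathbf e$ gives

$$
\langle\mathbf x_i\cdot\mathbf e\rangle=\pm\tfrac P3\langle\mathbf x_i\cdot\mathbf n\rangle,\qquad
\langle(\mathbf x_i\cdot\mathbf e)(\mathbf x_j\cdot\mathbf e)\rangle=\tfrac13\langle\mathbf x_i\cdot\mathbf x_j\rangle .
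$$

Kinematics gives $\mathbf x'\cdot\mathbf n=x'-2z/x$ and $\mathbf x_\nu=-x\mathbf n-\mathbf x'$. Define

$$
K=\Big\langle x+x'-\frac{2z}{x}\Big\rangle,\quad \mu=\langle(1-z)^2\rangle,\quad
A=\Big\langle\frac{2z}{xx'}\Big\rangle-1,\quad L=\langle x^2+xx'-2z\rangle .
$$

Then

$$
\begin{aligned}
&\langle X\rangle_C=-\langle X\rangle_V=-\frac{PK}{3},\qquad \langle X^2\rangle_C=\frac{\mu}{3},\qquad \langle Xu_+\rangle_C=\frac{(1-P)L}{6},\\
&\langle u_+\rangle_C=\frac{3-P}{6}\langle x\rangle,\qquad \langle u_+^2\rangle_C=\frac{2-P}{6}\langle x^2\rangle,\\
&\langle u_+\rangle_V-\langle u_+\rangle_C=\frac{\langle x'-x\rangle}{2}+\frac{PK}{6}.
\end{aligned} \tag{B1}
$$

The asymmetry of Ref. [7] is the mean of $\operatorname{sgn}(\mathbf x_-\cdot\mathbf e)$. It equals $-PA/2$ for LNC and $-P/2$ for LNV, in agreement with Eqs. (18) and (19) there. At $r=1$ the two modes have equal rates, so each shift is half of the LNV–LNC difference. This gives Eq. (15).

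The remaining averages reduce to

$$
I_j=\int_0^1\frac{x'^{\,j}\,dx'}{(1-\rho+\rho x')^2}=\sum_{l\ge0}\frac{j!\,(l+1)!}{(l+j+1)!}\,\rho^l .
$$

Integrating over $1-x'<x<1$, and writing $\mathcal N=I_2/2-I_3/3$, we find

$$
\begin{aligned}
\mathcal N\langle x\rangle&=\tfrac12I_2-\tfrac23I_3+\tfrac14I_4, & \mathcal N\langle x'\rangle&=\tfrac12I_3-\tfrac13I_4,\\
\mathcal N\langle x^2\rangle&=\tfrac12I_2-I_3+\tfrac34I_4-\tfrac15I_5, & \mathcal NK&=\tfrac12I_2-\tfrac12I_3-\tfrac1{12}I_4,\\
\mathcal N\mu&=\mathcal N\langle x\rangle-\tfrac1{30}I_5, & \mathcal N(1-A)&=\tfrac23(I_2-I_3),\\
\mathcal NL&=\tfrac12I_2-\tfrac56I_3+\tfrac14I_4+\tfrac1{20}I_5 .
\end{aligned} \tag{B2}
$$

Table II follows from these formulas and the values in Table IV. For two observables we use $J=\delta^T\Sigma^{-1}\delta$, where $\Sigma$ is their Dirac covariance matrix.

| $m$ | $\rho$ | $I_2$ | $I_3$ | $I_4$ | $I_5$ |
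|---|---|---|---|---|---|
| $\to0$ | 0 | 1/3 | 1/4 | 1/5 | 1/6 |
| 20 GeV | 0.0619 | 0.34405 | 0.25639 | 0.20424 | 0.16968 |
| 50 GeV | 0.387 | 0.41819 | 0.29839 | 0.23114 | 0.18834 |

*Table IV. Inputs for Table II.*

To prove Eq. (16), expand Eq. (B2) in $\rho$. The quantities $1-A$, $K$ and $\mu$ are averages over $l\ge0$, with common positive weights proportional to $\rho^l/[(l+3)(l+4)]$. With $\lambda_l=l/(l+2)$, the averaged terms are

$$
\begin{aligned}
(1-A)_l&=\frac{4(l+1)}{3(l+2)}=\frac23(1+\lambda_l),\\
K_l&=\frac1{l+2}\left[l+1-\frac2{l+5}\right]\ge\frac{3+7\lambda_l}{10},\\
\mu_l&=\frac1{l+2}\left[l+\frac{6l+32}{(l+5)(l+6)}\right]\le\frac{8+7\lambda_l}{15}.
\end{aligned}
$$

These relations are linear in $\lambda_l$. They therefore hold for the averages, with $\lambda_l$ replaced by its mean $\lambda\in[0,1)$.

In particular, $K\ge0.3$, $\mu\le1$ and $|A|\le1/3$, so that $K^2/(3\mu)\ge0.03>A^2/4$. Equation (15) then yields

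$$
\frac{J_X}{J_{FB}}=\frac{16K^2}{3\mu(1-A)^2}\cdot\frac{1-P^2A^2/4}{1-P^2K^2/(3\mu)}\ \ge\ \frac{9(3+7\lambda)^2}{5(1+\lambda)^2(8+7\lambda)} .
$$

The right-hand side exceeds 2 because

$$
9(3+7\lambda)^2-10(1+\lambda)^2(8+7\lambda)=1+148\lambda+221\lambda^2-70\lambda^3>0
$$

for $0\le\lambda\le1$. This proves Eq. (16).
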